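\documentclass[onecolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Uniqueness and stability of multidimensional solitons in bounded nonlocal nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fundamental solitons of a diffusive nonlocal medium in a convex cell, in $D=1,2,3$ dimensions and for any degree of nonlocality. We use no ansatz and assume no radial symmetry. We prove that the soliton has all the symmetries of the cell, at every power. For cells with a center, such as cubes, ellipsoids, and regular polygons, we prove that it is unique, nondegenerate, and orbitally stable whenever its Hamiltonian is negative. This holds above an explicit power, and includes the whole regime in which the variational approximation is used. In this range it confirms a conjecture of Frank, Feliciangeli, and Seiringer that had been proved for the ball. We also find that in a wide, highly nonlocal three-dimensional cell the variational Hamiltonian is correct to within a factor $\pi/3$, while the accessible soliton gives the wrong sign.
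\end{abstract}

\maketitle

\section{Introduction}

A spatial soliton forms when self-focusing compensates diffraction, so that a beam keeps its profile along the propagation \cite{yuri}. In nematic liquid crystals and thermal media, the change of the refractive index spreads by diffusion far outside the illuminated region \cite{conti}. When it reaches the walls, the shape of the cell becomes part of the problem, and it visibly affects the beam \cite{rotschild}.

The simplest description of such beams is the accessible soliton (AS) model of Snyder and Mitchell, in which the response is a parabola \cite{snyder}. Aleksi\'c \emph{et al.} compared it with a Gaussian variational approximation (VA) in $D=1,2,3$ dimensions, and found that simulations support the VA \cite{aleksic}; see also \cite{alberucci}. The VA assigns to each power a single centered beam with a real period of small oscillations. It was derived for radial beams, in a sphere much wider than the beam, and in the highly nonlocal limit. It was also proposed as an approximate solution in a cube. An ansatz, however, cannot exclude a second soliton of another shape, or an instability in a direction it does not contain.

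The exact results on these questions rely on radial symmetry. In free space, uniqueness and nondegeneracy go back to \cite{lieb,choquard,lenzmann}, and have recently been extended to other kernels and exponents \cite{xia,fan}. Stability for a nematic model in the whole plane is treated in \cite{moroni}. In a bounded cell, the same equations describe a confined polaron. Frank and Seiringer had to assume that its ground state is unique and coercive, and they expected uniqueness in convex domains \cite{frank}. Feliciangeli and Seiringer proved both properties for the three-dimensional ball, and stated the convex case as a conjecture \cite{feli}. A related question for the local Lane--Emden equation in the plane has just been answered \cite{bartolucci}. For the nonlocal problem, we know of no nonperturbative result in a nonradial cell.

In this paper we obtain such results. In any convex cell, the fundamental soliton inherits the symmetries of the cell. If the cell has a center, there is exactly one fundamental soliton for each positive propagation constant. There is also exactly one for each power at which the Hamiltonian is negative, and it is stable against all small perturbations.

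The method combines three known ideas. The first is to write Green's functions as mixtures of Gaussians, as is done in polaron theory \cite{mukherjee,sellke}. The second is the inequality behind the Gaussian (B) theorem of Cordero-Erausquin, Fradelizi, and Maurey \cite{cfm}. The third is to control second moments on random graphs by the multiplicativity of norms, as Galanis, \v{S}tefankovi\v{c}, and Vigoda did for spin systems \cite{gsv}.

The paper is arranged as follows. Section II defines the model and Sec. III develops the diagrammatic approach. Sections IV, V, and VI derive symmetry, uniqueness, and stability. Section VII compares the results with the VA and AS approximations, and Sec. VIII concludes.

\section{The model}

The optical field $E$ and the response $\theta$ obey the dimensionless equations used in \cite{aleksic},
\begin{equation}
2i\frac{\partial E}{\partial z}+\Delta E+\theta E=0,\qquad 2\Delta\theta-\alpha\theta+|E|^2=0. \label{model}
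\end{equation}
Both fields vanish on the boundary of a bounded, open, convex cell $\Omega\subset\mathbb R^D$, with $D\le3$. We allow any $\alpha\ge0$; the highly nonlocal limit is $\alpha=0$.

We put the origin at the centroid, and denote by $\Sigma$ the group of orthogonal maps that preserve $\Omega$. The cell \emph{has a center} if the origin is the only point fixed by all of $\Sigma$. Every cell with $\Omega=-\Omega$ has a center, and so do the equilateral triangle and the regular tetrahedron.

Let $p_t(x,x')$ be the kernel of $e^{t\Delta}$ with zero boundary conditions, and let $\lambda_1$ be the lowest eigenvalue of $-\Delta$. Then $\theta=G|E|^2$, where
\begin{equation}
G=(\alpha-2\Delta)^{-1}=\frac12\int_0^\infty e^{-\alpha t/2}p_t\,dt. \label{G}
\end{equation}
This kernel is positive both pointwise and as an operator. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $c$ for positive constants. The conserved power and Hamiltonian are
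\begin{equation}
P=\|E\|^2,\qquad H=\|\nabla E\|^2-\tfrac12N(E),\qquad N(E)=(|E|^2,G|E|^2).
\end{equation}
The Sobolev and H\"older inequalities give
\begin{equation}
N(E)\le c\|E\|_{12/5}^4\le c\|E\|^3\|\nabla E\|. \label{sob}
\end{equation}

A soliton $E=u(x)e^{i\mu z}$ satisfies
\begin{equation}
Au=\theta u,\qquad \theta=Gu^2,\qquad A=2\mu-\Delta. \label{stat}
\end{equation}
For $2\mu>-\lambda_1$ we define
\begin{equation}
S=A^{-1}=\int_0^\infty e^{-2\mu t}p_t\,dt,\qquad K(\mu)=\max_{0\neq v\in H^1_0}\frac{N(v)}{(v,Av)^2}. \label{K}
\end{equation}
The maximum is attained, by compact embedding. By the maximum principle, every maximizer is a constant multiple of a positive solution $u$ of Eq. (\ref{stat}), for which
\[
N(u)=(u,Au)=1/K .
\]
These solutions are the \emph{fundamental solitons}. We show in Sec. VI that they include the minimizers of $H$ at fixed power.

Linearization about $u$ leads to the operators
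\begin{equation}
L_-=A-\theta,\qquad L_+\phi=L_-\phi-2u\,G(u\phi),\qquad L_+u=-2Au.
\end{equation}
The soliton is \emph{nondegenerate} if $L_+$ has no zero mode. By elliptic regularity, $u$, $\theta$, and any zero mode $\phi$ are continuous up to the boundary and real analytic in $\Omega$ \cite{morrey}.

We shall use two published inequalities. The first is Pr\'ekopa's theorem: integrating a log-concave function over some of its variables gives a log-concave function \cite{prekopa}. It implies that $p_t$ is log-concave on $\Omega\times\Omega$ \cite{bl}.

The second is the improved Poincar\'e inequality of \cite{cfm}. Let $\langle\cdot\rangle$ be the average with weight $e^{-V}$ over a convex set, and let the Hessian of $V$ be at least a constant matrix $M>0$. Then
\begin{equation}
\langle f^2\rangle-\langle f\rangle^2\le\tfrac12\langle\nabla f\cdot M^{-1}\nabla f\rangle\qquad\text{whenever }\langle\nabla f\rangle=0. \label{cfm}
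\end{equation}
The factor $1/2$ will be essential.

\section{Diagrammatic approach}

The problem (\ref{K}) is not convex. We therefore relate it to Feynman diagrams, in which convexity can be found.

For real $v$ and $h$, the two positivity properties of $G$ give
\[
(vh,G\,vh)\le(v^2,Gh^2)\le N(v)^{1/2}N(h)^{1/2}.
\]
One more use of the Cauchy--Schwarz inequality yields
\begin{equation}
|(f_v,h)|\le N(h)^{1/4},\qquad f_v=\frac{v\,Gv^2}{N(v)^{3/4}}, \label{dual}
\end{equation}
with equality at $h=v$. Thus $N^{1/4}$ is a norm. We also have
\begin{equation}
(f_v,Sf_v)\ge\frac{(f_v,v)^2}{(v,Av)}=\frac{N(v)^{1/2}}{(v,Av)}. \label{low}
\end{equation}
For a fundamental soliton, both sides equal $K^{1/2}$.

Let $C$ be a real symmetric kernel with $0\le C\le cS$ as an operator. For $\delta>0$ put $C^\delta=e^{\delta\Delta}Ce^{\delta\Delta}$. A diagram $\Gamma$ of order $n$ has vertices $x_1,\dots,x_{2n}$. Each vertex carries two legs, and the $4n$ legs are paired in one of the $(4n-1)!!$ possible ways. The amplitude of the diagram is
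\begin{equation}
Z_\Gamma[C]=\int_{\Omega^{2n}}\prod_{j=1}^nG(x_{2j-1},x_{2j})\prod_{(k,l)\in\Gamma}C^\delta(x_k,x_l)\,dx. \label{Z}
\end{equation}

Given two such kernels, let $\Psi$ be the centered Gaussian field on $\Omega\times\Omega$ with covariance $C_1^\delta\otimes C_2^\delta$. The heat kernels make this field bounded and continuous. With $N_2(\Psi)=(\Psi^2,(G\otimes G)\Psi^2)$, Wick's theorem gives
\begin{equation}
\mathbb E\,N_2(\Psi)^n=\sum_\Gamma Z_\Gamma[C_1]\,Z_\Gamma[C_2]. \label{wick}
\end{equation}
Equation (\ref{dual}) also holds for the kernel $G\otimes G$, so $N_2(\Psi)\ge(f_v\otimes f_{v'},\Psi)^4$. Hence
\begin{equation}
\sum_\Gamma Z_\Gamma[C_1]Z_\Gamma[C_2]\ge(4n-1)!!\,\big[(f_v,C_1^\delta f_v)(f_{v'},C_2^\delta f_{v'})\big]^{2n}. \label{lower}
\end{equation}

For $C_1=C_2=S$ there is a matching upper bound. Consider a function $\Psi=(S^{1/2}\otimes S^{1/2})\varphi$ with $\|\varphi\|\le1$. Put $\Psi_1=(S^{1/2}\otimes1)\varphi$ and $U(x)=\|\Psi_1(x,\cdot)\|$. By the definition of $K$,
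\[
\big(\Psi(x,\cdot)^2,G\,\Psi(x',\cdot)^2\big)\le K\,U(x)^2U(x')^2 .
\]
Integration against $G(x,x')$ gives $N_2(\Psi)\le KN(U)$. The triangle inequality for the norm $(\cdot,G\,\cdot)^{1/2}$ gives
\[
N(U)^{1/2}\le\int N\big(\Psi_1(\cdot,y)\big)^{1/2}dy\le K^{1/2}\|\varphi\|^2 .
\]
Therefore $N_2\le K^2$ on this set of functions, which contains the Cameron--Martin unit ball of the field.

Borell's inequality \cite{borell} states the following. The $L^k$ norm of a continuous seminorm of a Gaussian field is at most its median, plus its supremum on that ball times the $L^k$ norm of a standard normal variable. Taking the seminorm $N_2^{1/4}$ and $k=4n$, we find
\begin{equation}
\limsup_{n\to\infty}\Big[\frac{1}{(4n-1)!!}\sum_\Gamma Z_\Gamma[S]^2\Big]^{1/n}\le K^2. \label{upper}
\end{equation}

We now combine Eqs. (\ref{lower}) and (\ref{upper}), letting first $n\to\infty$ and then $\delta\to0$. The result is a transfer rule. If
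\begin{equation}
Z_\Gamma[C_1]Z_\Gamma[C_2]\le e^{2n\kappa}Z_\Gamma[S]^2 \label{hyp}
\end{equation}
for all $n$, $\Gamma$, and $\delta$, then
\begin{equation}
(f_v,C_1f_v)(f_{v'},C_2f_{v'})\le e^{\kappa}K\qquad\text{for all }v,v'. \label{transfer}
\end{equation}

We apply the rule to the perturbed propagator
\begin{equation}
S_\epsilon(x,x')=\int_0^\infty dt\,e^{-2\mu t}\int_\Omega dy\;p_{t/2}(x,y)\,p_{t/2}(y,x')\,e^{\epsilon w(t,x,x',y)}. \label{Seps}
\end{equation}
Here $w$ is smooth with bounded derivatives, is symmetric in $x,x'$, and vanishes for $t$ outside a compact subset of $(0,\infty)$. On such a subset, $p_{t/2}(\cdot,y)$ is bounded in $H^1_0$. Hence $A^{1/2}(S_\epsilon-S)A^{1/2}$ has norm $O(\epsilon)$, and $0\le S_\epsilon\le2S$ for small $\epsilon$. We write $S_\epsilon=S+\epsilon B+O(\epsilon^2)$.

Call $w$ \emph{admissible} if Eq. (\ref{hyp}) holds with $C_{1,2}=S_{\pm\epsilon}$ and $\kappa=c\epsilon^2$ for all small $\epsilon$. For such $w$,
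\begin{equation}
(f_v,S_\epsilon f_v)(f_{v'},S_{-\epsilon}f_{v'})\le Ke^{c\epsilon^2}. \label{key}
\end{equation}
This inequality has two consequences.

First, take for $v$ and $v'$ two fundamental solitons with the same $\mu$, and put $F_j=Au_j$. There is equality at $\epsilon=0$, so the term linear in $\epsilon$ must vanish:
\[
(F_1,BF_1)=(F_2,BF_2).
\]

Second, let $L_+\phi=0$, and put $F=Au$, $\Phi=A\phi$, and $v=u+\tau\phi$. Since $(\phi,Au)=-\frac12(\phi,L_+u)=0$, we have
\begin{gather*}
(v,Av)=N(u)+\tau^2(\phi,A\phi),\qquad N(v)=N(u)+2\tau^2(\phi,A\phi)+O(\tau^3),\\
f_v=N(u)^{-3/4}(F+\tau\Phi)+O(\tau^2).
\end{gather*}
By Eq. (\ref{low}), $(f_v,Sf_v)\ge K^{1/2}-c|\tau|^3$. Equation (\ref{key}) with $v'=u$ then gives
\[
\epsilon\big[(f_v,Bf_v)-(f_u,Bf_u)\big]\le c(\epsilon^2+|\tau|^3).
\]
The choice $\epsilon=\pm|\tau|^{3/2}$ shows that the bracket is $O(|\tau|^{3/2})$. Thus $(F,B\Phi)=0$.

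The two consequences have a common form. Let $m$ be either of the symmetric, bounded, analytic functions
\begin{equation}
F_1(x)F_1(x')-F_2(x)F_2(x'),\qquad F(x)\Phi(x')+\Phi(x)F(x'). \label{m}
\end{equation}
Then, for every admissible $w$,
\begin{equation}
\iint B(x,x')\,m(x,x')\,dx\,dx'=0. \label{orth}
\end{equation}
It remains to find enough admissible perturbations to force $m=0$.

\section{Symmetry of the soliton}

In this section the cell is any convex one, and $2\mu>-\lambda_1$. Inserting Eqs. (\ref{G}) and (\ref{Seps}) into Eq. (\ref{Z}) assigns a time $t_e$ to each of the $n$ response lines and $2n$ optical lines. Each optical line also has two end pieces of fixed duration $\delta$.

The function $W_t=-\ln p_t$ is convex on $\Omega\times\Omega$ and tends to infinity at the boundary. Hence $W_t-|x|^2-|x'|^2$ has an interior minimum, at which the Hessian of $W_t$ is at least $2$. The set $\mathcal O$ of points $(t,x,x')$ where this Hessian exceeds $1$ is therefore open and nonempty. It is invariant under $\Sigma$ and under the exchange of $x$ and $x'$.

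Let $w_0$ be smooth, symmetric in $x,x'$, and compactly supported in $\mathcal O$. For $g\in\Sigma$ we choose
\begin{equation}
w=w_0(t,x,x')-w_0(t,gx,gx'). \label{w1}
\end{equation}
The integral over $y$ in Eq. (\ref{Seps}) then restores $p_t(x,x')$.

For small $|\epsilon|$ and large $c$, the function $W_t-\epsilon w+c\epsilon^2$ is jointly convex in $(\epsilon,x,x')$, for every $t$. Outside the support of $w$ this is clear. On the support, its second derivative in a direction $(b,X)$ is at least
\[
\tfrac12|X|^2-2|b||\nabla w||X|+2cb^2\ge0 .
\]

Let $Z(\mathbf t,\epsilon)$ be the integral over all positions at fixed times. By Pr\'ekopa's theorem, $\ln Z(\mathbf t,\epsilon)-2nc\epsilon^2$ is concave in $\epsilon$. Its derivative vanishes at $\epsilon=0$, because the unperturbed integrand is invariant when $g$ acts on all positions. Thus
\[
Z(\mathbf t,\pm\epsilon)\le e^{2nc\epsilon^2}Z(\mathbf t,0).
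\]
Integration over the times shows that $w$ is admissible.

Since $w_0$ is arbitrary and $p_t>0$, Eq. (\ref{orth}) says that $m$ is invariant under $g$ on an open subset of $\Omega\times\Omega$. By analyticity,
\begin{equation}
m(gx,gx')=m(x,x')\qquad\text{for all }x,x'\in\Omega,\ g\in\Sigma. \label{inv}
\end{equation}

In particular, take $u_1=u$ and $u_2=u\circ g$, and set $x'=x$. Then $Y=F^2-F^2\circ g$ is invariant under $g$, so that
\[
\|Y\|^2=(Y,F^2)-(Y,F^2\circ g)=0 .
\]
Since $F=\theta u>0$ and $u=SF$, we arrive at the first result.

\medskip\noindent\textbf{Result 1.} \emph{In any bounded convex cell, every fundamental soliton is invariant under all symmetries of the cell.}

\section{Uniqueness of the soliton}

From now on the cell has a center. In this section $\mu>0$. We choose
\begin{equation}
w=\eta(\ln t)\,\omega(x-y,x'-y), \label{w2}
\end{equation}
where $\eta$ and $\omega$ are smooth and compactly supported, and
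\[
\omega(r,r')=\omega(r',r)=\omega(gr,gr')\qquad\text{for all }g\in\Sigma .
\]
To show that $w$ is admissible, we prove that the diagram is log-concave in the variables $s_e=\ln t_e$.

Replace each heat kernel by a chain of $k$ free Gaussian kernels of equal duration, with the intermediate points restricted to $\Omega$. As $k\to\infty$, the chain converges to the heat kernel and stays below the free one. Log-concavity survives this limit, so it suffices to obtain bounds independent of $k$.

Collect all positions in a vector $X$, which ranges over a convex product of copies of $\Omega$. The Gaussian prefactors and the Jacobians $dt_e/ds_e$ have logarithms linear in $s_e$. Apart from them, the amplitude at fixed times is
\begin{equation}
\exp\Big(-2\mu\sum_{\rm opt}e^{s_e}-\frac\alpha2\sum_{\rm resp}e^{s_e}\Big)\,I,\qquad I=\int e^{-V}dX, \label{amp}
\end{equation}
where $V=\sum_eV_e$ and
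\begin{equation}
V_e=\tfrac12e^{-s_e}\big(|\xi_e|^2+|\zeta_e|^2\big)-\epsilon\,\eta(s_e)\,\omega(\xi_e). \label{Ve}
\end{equation}
On an optical line, $\xi_e=(x_e-y_e,x_e'-y_e)$. The vector $\zeta_e$ collects the deviations of the steps from their mean on each half of the line, suitably scaled. On response lines and end pieces, $\zeta_e$ collects all the scaled steps, and the terms with $\xi_e$ are absent. The end pieces have fixed $s_e$. All $\xi_e$ and $\zeta_e$ are linear in $X$.

Move along a straight line in parameter space, $s_e\to s_e+a_e\tau$ and $\epsilon\to\epsilon+b\tau$, and denote $\partial/\partial\tau$ by a dot. Then
\begin{equation}
\frac{d^2\ln I}{d\tau^2}=\langle\dot V^2\rangle-\langle\dot V\rangle^2-\langle\ddot V\rangle .
\end{equation}
Both $V$ and $\dot V$ are invariant under $\Sigma$. Hence every $D$-dimensional component of $\langle\nabla\dot V\rangle$ is a vector fixed by $\Sigma$. Because the cell has a center, $\langle\nabla\dot V\rangle=0$.

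The Hessian of $V$ is bounded below by the constant form
\[
X\cdot MX=\sum_ee^{-s_e}\big(\gamma_e|\xi_e|^2+|\zeta_e|^2\big).
\]
Here $\gamma_e=1-c|\epsilon|\ge1/2$ if $s_e\in\operatorname{supp}\eta$, and $\gamma_e=1$ otherwise. To make $M$ invertible, we add to $V$ a small multiple of $|X|^2$, which is removed at the end.

We can now apply Eq. (\ref{cfm}). Write $\ell\cdot M^{-1}\ell=\sup_X(2\ell\cdot X-X\cdot MX)$, and bound the supremum of the sum over lines by the sum of the suprema. This gives
\begin{equation}
\frac{d^2\ln I}{d\tau^2}\le\sum_e\langle Q_e\rangle,\qquad
Q_e=\frac{e^{s_e}}2\Big(\frac{|\partial_\xi\dot V_e|^2}{\gamma_e}+|\partial_\zeta\dot V_e|^2\Big)-\ddot V_e. \label{Q}
\end{equation}
Dropping the index $e$, the derivatives are
\begin{gather*}
\partial_\zeta\dot V=-ae^{-s}\zeta,\qquad
\partial_\xi\dot V=-ae^{-s}\xi-(b\eta+\epsilon a\eta')\nabla\omega,\\
\ddot V=\tfrac12a^2e^{-s}\big(|\xi|^2+|\zeta|^2\big)-(2ab\eta'+\epsilon a^2\eta'')\,\omega .
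\end{gather*}
The terms with $\zeta$ cancel exactly in $Q_e$, and this removes all dependence on $k$. The terms with $\xi$ cancel as well, unless $e$ is an optical line with $s_e\in\operatorname{supp}\eta$. On such a line $s_e$ and $\xi_e$ are bounded, so that
\begin{equation}
Q_e\le c_1\big(|\epsilon|a_e^2+|a_e||b|+b^2\big),
\end{equation}
where $c_1$ depends only on $\eta$, $\omega$, and $\Omega$.

The first factor in Eq. (\ref{amp}) is log-concave. On each of these lines it contributes $-2\mu e^{s_e}a_e^2\le-2\mu t_0a_e^2$ to the second derivative, where $t_0>0$ is the least value of $e^s$ on $\operatorname{supp}\eta$. For $c_1|\epsilon|\le\mu t_0$, the total contribution of such a line is at most
\[
-\mu t_0a_e^2+c_1|a_e||b|+c_1b^2\le2cb^2 .
\]
There are at most $2n$ such lines. The amplitude multiplied by $e^{-2nc\epsilon^2}$ is therefore jointly log-concave in $\epsilon$ and all $s_e$, with $c$ independent of $n$, $\Gamma$, $k$, and $\delta$.

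We let $k\to\infty$ and integrate over the $s_e$. By Pr\'ekopa's theorem, $\ln Z_\Gamma[S_\epsilon]-2nc\epsilon^2$ is concave in $\epsilon$. Thus the perturbation (\ref{w2}) is admissible.

Now extend $m$ and $p_t$ by zero outside the cell, and consider
\[
J_t(r,r')=\int_\Omega p_{t/2}(y+r,y)\,p_{t/2}(y,y+r')\,m(y+r,y+r')\,dy .
\]
This function is continuous, and by Eq. (\ref{inv}) it has the same symmetries as $\omega$. Since $\eta$ and $\omega$ are otherwise arbitrary, Eq. (\ref{orth}) gives $J_t=0$ for all $t$.

Divide $J_t$ by the two free Gaussian kernels, which do not depend on $y$. Each ratio is the probability that a Brownian bridge stays in $\Omega$. For end points in a convex cell, this probability tends to $1$ as $t\to0$. Hence
\begin{equation}
\int_\Omega m(y+r,y+r')\,dy=0\qquad\text{for all }r,r'.
\end{equation}
The Fourier transform of this identity is the product of $\hat m$ and a factor that equals the volume of $\Omega$ at zero wave vectors. So the entire function $\hat m$ vanishes near the origin, and $m=0$. Setting $x'=x$ in Eq. (\ref{m}), we obtain $F_1=F_2$ and $\Phi=0$. That is, $u_1=u_2$ and $\phi=0$.

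The same computation gives one more property. At $\epsilon=0$ all $Q_e$ vanish. The propagation constant enters Eq. (\ref{amp}) through $\exp(-2e^{\ln\mu+s_e})$, which is jointly log-concave in $\ln\mu$ and $s_e$. Hence $\ln Z_\Gamma[S]$ is concave in $\ln\mu$.

We apply the transfer rule with $\kappa=0$, taking the propagators and solitons at $\mu e^{\pm\sigma}$. It gives
\[
K(\mu e^\sigma)K(\mu e^{-\sigma})\le K(\mu)^2 .
\]
Finally, uniqueness and compactness make $u$ continuous in $\mu$, and the implicit function theorem makes it smooth. Recalling that $N(u)=1/K$, we have the second result.

\medskip\noindent\textbf{Result 2.} \emph{In a bounded convex cell with a center, there is exactly one fundamental soliton $u_\mu$ for each $\mu>0$. It is nondegenerate and depends smoothly on $\mu$, and $\ln N(u_\mu)$ is a convex function of $\ln\mu$.}

\section{Stability at fixed power}

In an experiment one fixes the power. By Eq. (\ref{sob}) and compactness, $H$ attains its minimum $h(P)$ at each power $P$. The minimum is negative exactly when
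\begin{equation}
P>P_*=\inf_{v\neq0}\frac{2\|v\|^2\|\nabla v\|^2}{N(v)}. \label{Pstar}
\end{equation}

Up to a phase, a minimizer $u$ is positive and solves Eq. (\ref{stat}). Testing that equation with the lowest eigenfunction of $-\Delta$ shows that $2\mu>-\lambda_1$. Testing it with $u$ gives
\begin{equation}
H=\tfrac12N-2\mu P. \label{HN}
\end{equation}
For any $v$ of the same power, we then have
\[
\tfrac12N(u)\le(v,Av)-\tfrac12N(v)\le\frac{(v,Av)^2}{2N(v)} .
\]
The last quotient does not depend on the amplitude of $v$. Thus $u$ is a fundamental soliton, an argument due to \cite{dovetta} for local equations. In particular, Result 1 applies at every power. For $P>P_*$, Eq. (\ref{HN}) shows that $\mu>0$, so that $u=u_\mu$.

It remains to exclude two different values of $\mu$ with the same power. Differentiating Eq. (\ref{stat}) gives $L_+\partial_\mu u=-2u$. Together with $N=(u,Au)$ and $L_+u=-2Au$, this yields $dN/d\mu=4P$. Define
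\begin{equation}
q=\frac{d\ln N}{d\ln\mu}=\frac{4\mu P}{N}=1-\frac{2H}{N}.
\end{equation}
By Result 2, $q$ does not decrease with $\mu$. The values $\mu>0$ with $H<0$ therefore form a single interval. Since $P=qN/4\mu$,
\begin{equation}
\frac{d\ln P}{d\ln\mu}=\frac{d\ln q}{d\ln\mu}+q-1\ \ge\ -\frac{2H}{N}. \label{VK}
\end{equation}
On that interval the power increases strictly, so the minimizer is unique. Equation (\ref{VK}) is a quantitative form of the Vakhitov--Kolokolov condition \cite{vk}.

Minimality implies that $L_+\ge0$ on the functions orthogonal to $u$. If equality held for such a function $\phi$, then $L_+\phi$ would be a multiple of $u$. By nondegeneracy, $\phi$ would be a multiple of $\partial_\mu u$. But $(u,\partial_\mu u)=\frac12\,dP/d\mu>0$, so $\phi=0$.

Also, $L_-$ is nonnegative and its only zero mode is the positive function $u$. The spectra are discrete, so both operators are coercive on the orthogonal complement of $u$. With $\|v\|_A^2=(v,Av)$, it follows that
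\begin{equation}
H(E)-H(u)\ge c\min_\psi\|E-e^{i\psi}u\|_A^2\qquad\text{whenever }\|E\|^2=P. \label{coer}
\end{equation}
Near the soliton this is Taylor's formula. Away from it, it follows from uniqueness, compactness of minimizing sequences, and Eq. (\ref{sob}), exactly as in \cite{frank,feli}.

The operator $G$ maps $L^2$ into $H^2$, so the nonlinearity in Eq. (\ref{model}) is locally Lipschitz on $H^1_0$. Solutions conserve $P$ and $H$, and exist for all $z$ by Eq. (\ref{sob}). Applying Eq. (\ref{coer}) to a solution rescaled to the power $P$ gives orbital stability in the usual way \cite{weinstein}.

The squared frequencies of small oscillations are the eigenvalues of $\frac14L_-^{1/2}L_+L_-^{1/2}$ on the complement of $u$, and these are positive. We have thus obtained the main result.

\medskip\noindent\textbf{Result 3.} \emph{Let $\Omega$ be a bounded convex cell with a center, $D\le3$, and $\alpha\ge0$. For every $P>P_*$, the minimizer of $H$ at power $P$ is unique up to a phase, and satisfies Eqs. (\ref{VK}) and (\ref{coer}). All its frequencies of small oscillations, apart from the phase mode, are real and nonzero. Any beam that starts sufficiently close to it in $H^1_0$, symmetric or not, stays close to it up to a phase for all $z$.}

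\medskip
For $D=3$, $\alpha=0$, and $P=4$, the quantity $H/4$ is the Pekar functional of \cite{frank}, evaluated at $E/2$. Result 3 therefore proves the uniqueness and coercivity assumptions of that paper for convex cells with a center and negative Pekar energy. Its two-term expansion of the polaron energy becomes unconditional for all such cells with a $C^{3,\delta}$ boundary. This includes every ellipsoid $\Omega$ enlarged by a factor greater than $P_*(\Omega)/4$.

\section{Comparison with VA and AS approximations}

Any trial beam with $H<0$ certifies that $P>P_*$. For the cube $|x_j|<d$ we have $\lambda_1=D\pi^2/4d^2$, with the normalized eigenfunction $\chi=\prod_jd^{-1/2}\cos(\pi x_j/2d)$. Keeping only this mode in $G$ gives $N(\chi)\ge(\int\chi^3)^2/(2\lambda_1+\alpha)$, and therefore
\begin{equation}
P_*\le2\lambda_1(2\lambda_1+\alpha)\Big(\frac{9\pi^2d}{64}\Big)^D. \label{cube}
\end{equation}
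The same bound holds in any cell that contains the cube, since $G$ increases with the cell.

For $\alpha=0$, the VA width of \cite{aleksic} is given by $R_{VA}^{4-D}=2^{2+D/2}\pi^{D/2}D/P$. Equation (\ref{cube}) then yields the following sufficient conditions for Result 3.
\begin{center}
\begin{tabular}{c|c|c}
$D$ & in terms of the power & in terms of the VA width\\ \hline
1 & $P\ge34/d^3$ & $R_{VA}\le0.66\,d$\\
2 & $P\ge188/d^2$ & $R_{VA}\le0.51\,d$\\
3 & $P\ge586/d$ & $R_{VA}\le0.32\,d$
\end{tabular}
\end{center}
The VA assumes $R_{VA}\ll d$, so its whole range is covered. For $d=40$ the thresholds lie below $10^{-3}$, $0.12$, and $15$, while the sample profiles in \cite{aleksic} have $P=20$, $20$, and $60$. The single, centered, stable beam of the VA is thus a property of the full equations, also in the cube.

The accuracy of the approximations can be bounded as well. We do this for $D=3$ and $\alpha=0$, where they differ most. Let $\rho_e$ be the integral of $|E|^2$ over the planes perpendicular to a unit vector $e$, and let a bar denote the average over directions. In any cell, $G(x,x')\le1/(8\pi|x-x'|)$. Moreover, $1/|x|=2\,\overline{\delta(e\cdot x)}$, where $\delta$ is now the Dirac function. Hence
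\[
\tfrac12N(E)\le\frac1{8\pi}\overline{\int\rho_e^2},\qquad
\|\nabla E\|^2=3\,\overline{\|\partial_eE\|^2}\ge3\,\overline{\int\big[(\sqrt{\rho_e})'\big]^2},
\]
where the last step is the Cauchy--Schwarz inequality.

For each direction this is the one-dimensional Kerr problem. At $\int f^2=P$, the minimum of $a\int f'^2-b\int f^4$ is attained by the sech soliton and equals $-b^2P^3/12a$. Consequently,
\begin{equation}
h(P)\ge-\frac{P^3}{(48\pi)^2}. \label{radon}
\end{equation}

When the cell is enlarged indefinitely, $h(P)$ decreases to a limit $h_\infty$. A Gaussian of width $R$, cut off near the walls, has in this limit
\[
H=\frac{3P}{2R^2}-\frac{\sqrt{2/\pi}\,P^2}{16\pi R}.
\]
Its minimum lies at $R=R_{VA}$ and equals $H_{VA}=-(3/\pi)P^3/(48\pi)^2$. The AS width is smaller by the factor $2\sqrt2$ \cite{aleksic}. We conclude that
\begin{equation}
1\le\frac{h_\infty}{H_{VA}}\le\frac\pi3<1.048,\qquad H_{AS}=(8-4\sqrt2)\,|H_{VA}|>0 .
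\end{equation}
The VA is therefore within $5\%$ of the exact Hamiltonian. The analytic bounds of \cite{kiessling} leave a factor of about $1.4$ for the same ratio. The AS beam does not even have a Hamiltonian of the correct sign.

\section{Conclusion}

We have studied the fundamental solitons of a diffusive nonlocal medium without an ansatz and without radial symmetry. In every convex cell they keep the symmetry of the cell. In a convex cell with a center they are unique and nondegenerate for all $\mu>0$, and unique and stable at every power with a negative Hamiltonian. This proves the qualitative predictions of the VA throughout its range, for cubes and many other shapes, and for any degree of nonlocality.

The conjecture of \cite{frank,feli} is not settled in full. Our argument does not give uniqueness at powers $P\le P_*$, or in convex cells without a center. It also concerns fundamental solitons only, and does not classify all positive solutions of Eq. (\ref{stat}).

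\begin{thebibliography}{99}
\bibitem{yuri} Y. S. Kivshar and G. P. Agrawal, \emph{Optical Solitons: From Fibers to Photonic Crystals} (Academic Press, 2003).
\bibitem{conti} C. Conti, M. Peccianti, and G. Assanto, Phys. Rev. Lett. \textbf{91}, 073901 (2003).
\bibitem{rotschild} C. Rotschild, O. Cohen, O. Manela, M. Segev, and T. Carmon, Phys. Rev. Lett. \textbf{95}, 213904 (2005).
\bibitem{snyder} A. W. Snyder and D. J. Mitchell, Science \textbf{276}, 1538 (1997).
\bibitem{aleksic} B. N. Aleksi\'c, N. B. Aleksi\'c, M. S. Petrovi\'c, A. I. Strini\'c, and M. R. Beli\'c, arXiv:1410.2580; Opt. Express \textbf{22}, 31842 (2014).
\bibitem{alberucci} A. Alberucci, C. P. Jisha, and G. Assanto, Opt. Lett. \textbf{39}, 4317 (2014); arXiv:1602.01722.
\bibitem{lieb} E. H. Lieb, Stud. Appl. Math. \textbf{57}, 93 (1977).
\bibitem{choquard} Ph. Choquard, J. Stubbe, and M. Vuffray, Differ. Integral Equ. \textbf{21}, 665 (2008).
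\bibitem{lenzmann} E. Lenzmann, Anal. PDE \textbf{2}, 1 (2009).
\bibitem{xia} J. Xia, C. Zhang, and X. Zhang, arXiv:2611.05138.
\bibitem{fan} S. Fan, G.-D. Li, and J. Zhang, arXiv:2611.02980.
\bibitem{moroni} S. Moroni, arXiv:2404.12890.
\bibitem{frank} R. L. Frank and R. Seiringer, Commun. Pure Appl. Math. \textbf{74}, 544 (2021); arXiv:1902.02489.
\bibitem{feli} D. Feliciangeli and R. Seiringer, SIAM J. Math. Anal. \textbf{52}, 605 (2020); arXiv:1904.08647.
\bibitem{bartolucci} D. Bartolucci, P. Cosentino, R. Dutta, and P.-D. Thizy, arXiv:2612.01713.
\bibitem{mukherjee} C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. \textbf{73}, 350 (2020).
\bibitem{sellke} M. Sellke, arXiv:2212.14023.
\bibitem{cfm} D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, J. Funct. Anal. \textbf{214}, 410 (2004).
\bibitem{gsv} A. Galanis, D. \v{S}tefankovi\v{c}, and E. Vigoda, J. ACM \textbf{62}, 50 (2015).
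\bibitem{morrey} C. B. Morrey, Am. J. Math. \textbf{80}, 198 (1958).
\bibitem{prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
\bibitem{bl} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{borell} C. Borell, Invent. Math. \textbf{30}, 207 (1975).
\bibitem{dovetta} S. Dovetta, E. Serra, and P. Tilli, Math. Ann. \textbf{385}, 1545 (2023).
\bibitem{vk} N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. \textbf{16}, 783 (1973).
\bibitem{weinstein} M. I. Weinstein, Commun. Pure Appl. Math. \textbf{39}, 51 (1986).
\bibitem{kiessling} M. K.-H. Kiessling, arXiv:2101.01296.
\end{thebibliography}

\end{document}
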